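# The Value of Randomization in Sequential Screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller contracts with a buyer who has one of $n$ ex ante types and learns his value only later. We determine the worst-case ratio between the optimal profit and the profit from deterministic refund contracts, with no regularity assumptions. The ratio is $n$ for unordered types, $\Theta(n/\log n)$ for types ordered by first-order stochastic dominance, and $\Theta(\sqrt n)$ for types ordered by hazard rates or likelihood ratios. In the last case a single refund contract attains the guarantee. If production is costless and each type's value distribution has a monotone hazard rate, the ratio is at most $4$, and a spot price suffices. We apply the results to static single-crossing screening, withdrawal rights, and dynamic auctions.

## 1 Introduction

Airlines, hotels, and online retailers sell to customers who do not yet know what the purchase is worth to them. These firms screen with refund terms and almost never with lotteries. How much profit can they lose by doing so?

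The standard model for this question is that of Courty and Li (2000). The buyer first learns an ***ex ante type***, which determines the distribution of his value, and learns the value after contracting. Deterministic mechanisms are menus of refund contracts or, equivalently, of ***options***. They are optimal under regularity conditions on the dynamic virtual value, and can be suboptimal otherwise. The size of the loss has remained open. To our knowledge, the only general bound for $n$ types was the trivial factor $n$, and no constant bound had been ruled out for ordered types.

We determine the order of the worst-case loss under the three standard orders that rank types by value:

| Assumption on the $n$ types | Worst-case ratio of optimal to deterministic profit |
|---|---|
| None | $n$ (Example 1) |
| First-order stochastic dominance | $\Theta(n/\log n)$ (Theorem 1) |
| Hazard-rate or likelihood-ratio order | $\Theta(\sqrt n)$ (Theorem 2) |
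| Thin tails and zero cost, no order | at most $4$ (Theorem 3) |

Ordering the types limits what lotteries can achieve, but even the likelihood-ratio order leaves the gain unbounded. Two examples show where the gain comes from.

**Example 1** (Unordered types). Let $M$ be large and let the cost be $c=M^{3n}$. Type $t\in\{1,\dots,n\}$ has probability proportional to $M^{-t}$, and his value is equally likely to be $c+M^t$ or $c-M^{3t}$. Each type thus accounts for $1/n$ of the first-best surplus $W$.

Contract $t$ charges the fee $(M^t-M^{t-1})/2$ and lets the buyer take the good at price $c$. With probability $M^{-2t-1}$, it obliges him to take it. Type $t$ breaks even, lower types are deterred by the fee, and higher types are deterred by the obligation. The profit is $(1-1/M)W$.

In a deterministic mechanism, let $t$ be the lowest type who yields a positive profit. He must trade exactly when his value is high. By copying him, any higher type trades efficiently and leaves the seller at most $M^t/2$. Profit is therefore at most $\frac{M}{M-1}\cdot\frac Wn$, and the ratio tends to $n$. ∎

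**Example 2** (Rationing). Now take zero cost and $L$ groups of $L$ types. The expected value of a type in group $j$ consists of $L$ equal contributions from $L$ widely separated value levels, all far above those of group $j-1$. Within a group, higher types are far more likely to have a positive value.

A price at the lowest level of group $j$ collects $1/L$ of that group's surplus, but it is nearly a giveaway to higher groups. A deterministic seller can therefore profit from essentially one group. A seller who randomizes can make each lower price slightly less likely to be available, by a factor of about $1-1/L$ per group. This separates all $L$ groups while serving each with probability bounded away from zero. Appendix A.6 makes this precise with types ordered by likelihood ratios, and obtains a gain of order $L=\sqrt n$. ∎

The upper bounds rest on one observation. If the seller profits from a type, then higher types who copy him either pay a lot or earn large rents. They cannot all pay a lot, since otherwise that single contract would be highly profitable. So rents, measured as a share of surplus, must keep rising for as long as the seller keeps profiting, and a share cannot exceed one. We give three applications.

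**Static Screening.** In the textbook nonlinear pricing model with single crossing, the worst-case gain from lotteries is also $\Theta(n/\log n)$ (Proposition 1).

**Withdrawal Rights.** If the buyer may walk away after learning his value, the worst-case gain over a spot price is exactly $n$, even under the likelihood-ratio order. With thin tails and zero cost, it lies between $e$ and $4$ (Proposition 2).

**Dynamic Auctions.** With many independent buyers, the bounds of Theorems 1 and 2 grow by at most one. With thin tails, posted prices at the final date earn one sixth of the optimal revenue (Proposition 3).

**Related Literature.** Earlier work asks *when* deterministic contracts are optimal. Courty and Li (2000), Eső and Szentes (2007), and Krähmer and Strausz (2017) give sufficient conditions, and Battaglini and Lamba (2019) show how the first-order approach behind such conditions can fail. The closest paper is Li and Shi (2025). Under a strengthening of stochastic dominance, they characterize when and how randomization helps, focusing on three types. Alaei et al. (2025) compute optimal deterministic menus under stochastic dominance, and Theorem 1 gives the worst-case cost of their restriction to such menus.

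The known constant-factor guarantees use benchmarks that ignore ex ante incentives. Liu and Psomas (2018) assume that the *unconditional* value distribution has a monotone hazard rate. Bergemann, Castro, and Weintraub (2022) assume ex post participation and concave profit functions with a common support. Theorem 3 allows arbitrary mixtures of thin-tailed distributions.

Unbounded gains from lotteries are known with several goods (Briest et al. 2015; Hart and Nisan 2019), including goods sold in sequence (Papadimitriou et al. 2022). We borrow their device of placing types on widely separated scales. Lemma 1 uses a technique of Yang (2022, 2026): modify each type's allocation so that all downward incentive constraints survive, and discard the upward ones. Lemma 3 establishes the ratio-monotonicity condition of Haghpanah and Hartline (2021) for total surplus. In their static model, that condition makes a single price optimal. Here the payment under a contract depends on who signs it, and the condition yields a square-root law instead.

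Section 2 sets up the model and Section 3 states the theorems. Section 4 outlines the arguments, Section 5 develops the applications, and Section 6 closes. The remaining proofs are in Appendix A.

## 2 Model

A seller can produce one good at cost $c\ge0$. A buyer privately observes a type $t\in\{1,\dots,n\}$, which has probability $\mu_t>0$. After contracting, he privately observes his value $\theta\ge0$. We write $\mathbb P_t$ and $\mathbb E_t$ for probabilities and expectations given $t$, and assume $m_t:=\mathbb E_t[\theta]<\infty$.

A ***mechanism*** specifies a trade probability $x_t(\theta)\in[0,1]$ and a payment $p_t(\theta)$. With $\psi_t(\theta):=\theta x_t(\theta)-p_t(\theta)$ and $U_t:=\mathbb E_t[\psi_t]$, it must satisfy

$$\psi_t(\theta)\ge\theta x_t(\theta')-p_t(\theta'),\qquad U_t\ge\mathbb E_t[\psi_s],\qquad U_t\ge0$$

for all $s,t$ and all $\theta,\theta'\ge0$. As usual, the first constraint implies that $x_t$ is nondecreasing and $\psi_t(\theta)=\psi_t(0)+\int_0^\theta x_t$. The profit is $\sum_t\mu_t\mathbb E_t[p_t-cx_t]$. A mechanism is ***deterministic*** if every $x_t$ takes values in $\{0,1\}$.

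An ***option*** $(a,k)$ charges a fee $a$ for the right to buy at price $c+k$. For a markup $k\in[0,\infty)$, let

$$H_t(k):=\mathbb P_t(\theta-c\ge k),\qquad u_t(k):=\int_k^\infty H_t(z)\,dz,\qquad S_t(k):=u_t(k)+kH_t(k).$$

These are the exercise probability, the buyer's value for the option, and the surplus it generates. At $k=\infty$, all three and $kH_t(k)$ are zero. The function $S_t$ is nonincreasing. For a lottery $q$ over markups, $u_t(q)$ and $S_t(q)$ denote expectations. The first-best surplus is $W_t:=S_t(0)$ for type $t$ and $W:=\sum_t\mu_tW_t$ overall.

We compare four suprema of profit,

$$\mathrm{OPT}\ \ge\ \mathrm{DET}\ \ge\ \mathrm{ONE}\ \ge\ \mathrm{SPOT},$$

taken respectively over all mechanisms, deterministic mechanisms, a single option that the buyer may decline, and a single option with no fee. The last is a ***spot price***. The option $(W_t,0)$ earns at least $\mu_tW_t$, so

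$$\mathrm{OPT}\le W\le n\cdot\mathrm{ONE}.\tag{1}$$

We consider three orders on types, each of which implies the one before it.

- ***First-order stochastic dominance*** (FOSD): $\mathbb P_t(\theta\ge z)$ is nondecreasing in $t$ for all $z$.
- ***Hazard-rate order***: $\mathbb P_s(\theta\ge z')\,\mathbb P_t(\theta\ge z)\le\mathbb P_t(\theta\ge z')\,\mathbb P_s(\theta\ge z)$ for $s<t$ and $z<z'$.
- ***Likelihood-ratio order***: the same inequality holds for densities or probability mass functions.

Let $\Gamma_{\rm fosd}(n)\ge\Gamma_{\rm hr}(n)\ge\Gamma_{\rm lr}(n)$ be the suprema of $\mathrm{OPT}/\mathrm{DET}$ over $n$-type instances with $W>0$ that satisfy the respective order. Without an order the supremum is $n$, by (1) and Example 1.

## 3 Main Results

### 3.1 Stochastic Dominance

**Theorem 1.** *We have $\Gamma_{\rm fosd}(n)=\Theta(n/\log n)$. More precisely, for all integers $n\ge2$ and $N\ge1$,*

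$$\frac{n}{24(1+64\ln n)}\ \le\ \Gamma_{\rm fosd}(n)\ \le\ \frac nN+\sqrt{2^{N+1}n}.$$

Taking $N=\lfloor\log_2n-3\log_2\log_2n\rfloor$ for large $n$ gives the upper bound $(1+o(1))\,n/\log_2n$.

FOSD ensures that preferences over options have increasing differences, which makes the deterministic problem one-dimensional. The theorem shows that this structure saves only a logarithmic factor relative to unordered types.

### 3.2 The Hazard-Rate Order and a Square-Root Law

**Theorem 2.** *Under the hazard-rate order,*

$$\mathrm{OPT}\le\sqrt{2\,W\cdot\mathrm{ONE}}.\tag{2}$$

*Moreover,*

$$\frac{1-e^{-1}}2\lfloor\sqrt n\rfloor\ \le\ \Gamma_{\rm lr}(n)\ \le\ \Gamma_{\rm hr}(n)\ \le\ \sqrt{2n}.$$

Three comments are in order. First, the upper bound uses one option, while the lower bound holds against all deterministic menus. Longer menus therefore do not improve the worst-case rate.

Second, the lower bounds in Theorems 1 and 2 hold with zero cost. They also hold with smooth positive densities on a common support (Appendix A.6).

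Third, inequality (2) does not involve $n$, so it remains informative with arbitrarily many types.

**Corollary 1.** *Assume the hazard-rate order. If $\mathrm{OPT}=rW$, then $\mathrm{ONE}\ge r^2W/2$. If $W_1>0$, then $\mathrm{OPT}\le\sqrt{2+2\ln(W_n/W_1)}\cdot\mathrm{ONE}$.*

*Proof.* The first claim rearranges (2). The option $(w,0)$ shows that $w\sum_{t:W_t\ge w}\mu_t\le\mathrm{ONE}$ for all $w$. Hence $W\le W_1+\int_{W_1}^{W_n}(\mathrm{ONE}/w)\,dw\le(1+\ln(W_n/W_1))\,\mathrm{ONE}$, and (2) gives the second claim. ∎

### 3.3 Thin Tails

Say that values have ***thin tails*** if

$$\mathbb E_t[(\theta-z)_+]\le m_t\,\mathbb P_t(\theta\ge z)\quad\text{for all $t$ and all }z\ge0.$$

This is the "new better than used in expectation" property. It holds whenever each type's value distribution has a nondecreasing hazard rate, and thus for all log-concave densities. Write $\mathrm{OPT}(c)$ and $\mathrm{SPOT}(c)$ to display the cost.

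**Theorem 3.** *If values have thin tails, then $\mathrm{OPT}(c)\le4\,\mathrm{SPOT}(c/2)$ for all $c\ge0$. In particular, with zero cost, a spot price earns at least a quarter of the optimal profit.*

No order on types is needed, and the prior $\mu$ is arbitrary. The constant cannot be lowered below $e$, since a single type with a unit exponential value has $\mathrm{OPT}(0)=1$ and $\mathrm{SPOT}(0)=1/e$.

## 4 Proof Sketches for the Main Results

The upper bounds in Theorems 1 and 2 take three steps. We reduce a mechanism to its downward constraints, average those constraints over a window of higher types, and compare the surplus that different types obtain from the same contract. Only the last step differs between the two theorems.

### 4.1 Downward Constraints

**Lemma 1** (Reduction). *Assume FOSD and fix a mechanism. There are lotteries $q_s$ on $[0,\infty]$ and numbers $e_{st}\ge0$, for $s\le t$, such that:*

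1. *the expected profit from type $s$ is at most $S_s(q_s)-U_s$;*
2. *$U_t\ge S_t(q_s)-e_{st}$ for all $s\le t$;*
3. *$\sum_{t\ge s}\mu_te_{st}\le\mathrm{ONE}$ for all $s$.*

The lottery $q_s$ is type $s$'s contract with trade below cost removed. The number $e_{st}$ bounds the margin that type $t$ would pay under it. Part 3 holds because a lottery over options earns no more than the best option.

### 4.2 Averaging

The constraint between adjacent types says little, because one type may use up the whole allowance in part 3. Across a long window of higher types, however, the average margin must be small.

**Lemma 2** (Averaging). *Let $b_1,\dots,b_r>0$ have sum $B$, and let $T>0$. Suppose that numbers $\sigma_i\le1$, $\eta_i\ge0$, and $\varepsilon_{ij}\ge0$ satisfy*

$$\eta_j\ge\sigma_i-\varepsilon_{ij}\ \text{ for all } i\le j,\qquad\sum_{j\ge i}b_j\varepsilon_{ij}\le T\ \text{ for all } i.$$

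*Then $\sum_ib_i(\sigma_i-\eta_i)\le\sqrt{2BT}$.*

Here $\sigma$ is normalized surplus and $\eta$ is normalized rent. With a window of length $h$, the margins contribute an error of $BT/h$ and the end of the type space contributes $h/2$. Balancing the two produces the square root.

### 4.3 Comparing Types

To pass from Lemma 1 to Lemma 2, a contract must generate at least as much normalized surplus for higher types as for its own type. The hazard-rate order gives this directly.

**Lemma 3** (Ratio Monotonicity). *Under the hazard-rate order, $S_t(k)/W_t$ is nondecreasing in $t$, among types with $W_t>0$, for every $k$.*

Under FOSD this can fail for every pair of types. But failures create profitable upgrades for a deterministic seller, so their total size is limited.

**Lemma 4** (Upgrades). *Under FOSD, for all $\infty=k_0\ge k_1\ge\dots\ge k_n\ge0$,*

$$\sum_t\mu_t\,[S_t(k_t)-S_t(k_{t-1})]\le\mathrm{DET}.$$

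The next lemma is the core of Theorem 1. It splits the types into a few classes, within each of which the comparison almost holds. The number of classes does not depend on the number of types or allocations.

**Lemma 5** (Partition). *Let $X$ be a totally ordered set with least element $\varnothing$. Let $\Phi_1,\dots,\Phi_n:X\to[0,\infty)$ be nondecreasing, with $\Phi_t(\varnothing)=0$. Suppose $D>0$ and*

$$\sum_t[\Phi_t(y_t)-\Phi_t(y_{t-1})]\le D\quad\text{whenever }\varnothing=y_0\le y_1\le\dots\le y_n.$$

*Then, for each integer $N\ge1$, the indices can be split into at most $2^N$ classes such that $\Phi_t\ge\Phi_s-D/N$ on $X$ whenever $s\le t$ lie in the same class.*

The proof measures each allocation by the value of the best chain of upgrades that ends there. In these units, every $\Phi_t$ is a $1$-Lipschitz function on $[0,D]$, and such functions fall into $2^N$ classes of diameter at most $D/N$.

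### 4.4 Lower Bounds and Thin Tails

The lower bound in Theorem 2 is Example 2. For Theorem 1, we give each type a binary word of length about $\log n$, which determines the value levels that carry his surplus. A random price tests one randomly chosen letter, so each type prefers the lottery built from his own word. A deterministic menu can charge a fee for each value level only once.

For Theorem 3, we take the upper envelope of all the payoff functions $\psi_t$. It describes a static random price. A buyer who ignored his later information could secure the envelope at his mean value, which bounds his rent from below. Thin tails then let us compare his payment with what he would pay at half of that random price.

## 5 Applications

### 5.1 Static Screening with Single Crossing

Consider the nonlinear pricing model of Maskin and Riley (1984). Qualities form a finite totally ordered set $X$ whose least element $\varnothing$ is the outside option. Type $t\in\{1,\dots,n\}$ has quasilinear preferences with value $v(y,t)$, which has increasing differences. The cost $C(y)$ is arbitrary, and $v(\varnothing,t)=C(\varnothing)=0$. Strausz (2006) shows that lotteries can help in such problems when there is bunching. We determine by how much.

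**Proposition 1.** *In this model, the worst-case ratio of stochastic to deterministic profit satisfies both bounds of Theorem 1. In particular, it is $\Theta(n/\log n)$.*

*Proof.* Let $D$ be the deterministic optimum, $w:=v-C$, and $S_t(y):=\max_{z\le y}w(z,t)$. For $y'<y$,

$$S_t(y)-S_t(y')=\max\Big\{0,\ \max_{y'<z\le y}\ \min_{z'\le y'}\,[w(z,t)-w(z',t)]\Big\},$$

which is nondecreasing in $t$. Given a chain $\varnothing=y_0\le\dots\le y_n$, sell the right to take any quality up to $y_t$ at cost, for the fee $\sum_{r\le t}[S_r(y_r)-S_r(y_{r-1})]$. Type $t$ chooses the $t$-th right and pays at least the last increment. So $\Phi_t=\mu_tS_t$ satisfies the hypothesis of Lemma 5.

Now fix a stochastic mechanism. Replace each quality $y$ in type $s$'s lottery by a maximizer $z$ of $w(\cdot,s)$ over qualities at most $y$, and let $q_s$ be the resulting lottery. This weakly raises the surplus of type $s$. For $t\ge s$, increasing differences give $w(z,t)=S_t(z)$ and $w(y,t)-w(y,s)\ge w(z,t)-w(z,s)$. Hence $U_t\ge S_t(q_s)-S_s(q_s)$.

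Selling only the right to all qualities shows that $S_s(q_s)\sum_{t\ge s}\mu_t\le D$. The conclusions of Lemma 1 thus hold with $e_{st}=S_s(q_s)$ and with $D$ in place of $\mathrm{ONE}$. The upper bound follows as in Appendix A.5.

For the lower bound, use the FOSD instance of Appendix A.6. Let the qualities be the prices $M^I,\dots,M$, in this order, with $v(k,t)=u_t(k)$ and zero cost. A deterministic menu is a menu of options in which only the fees are collected, so it earns at most $\mathrm{DET}$. The bound for the lotteries in that instance counts only fees. ∎

### 5.2 Withdrawal Rights

Krähmer and Strausz (2015) and Bergemann, Castro, and Weintraub (2020) add the ex post participation constraint $\psi_t\ge0$ and study when a spot price is optimal. Let $\mathrm{EXP}$ be the optimal profit under this constraint. Bergemann, Castro, and Weintraub (2022) prove $\mathrm{EXP}\le2\,\mathrm{SPOT}$ for concave profit functions with a common support. Their benchmark is a seller who observes the type, and they show that it gives no constant bound under monotone hazard rates.

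**Proposition 2.** *(i) The supremum of $\mathrm{EXP}/\mathrm{SPOT}$ over $n$-type instances is $n$, even under the likelihood-ratio order. (ii) Its supremum over instances with thin tails, zero cost, and any number of types lies in $[e,4]$.*

*Proof.* (i) Under ex post participation, the profit from type $t$ is at most the monopoly profit $\sup_kkH_t(k)$ (Myerson 1981). Since $\mu_t\sup_kkH_t(k)\le\mathrm{SPOT}$, the ratio is at most $n$. Appendix A.6 gives matching instances.

(ii) The upper bound follows from Theorem 3. For the lower bound, let type $t$ have an exponential value with mean $M^t$ and probability $\lambda M^{-t}$. Fix $\kappa>0$ and $0<\rho<e^{-\kappa}$. Contract $t$ has no fee and offers the price $\kappa M^t$ with probability $\rho^{n-t}$.

As $M\to\infty$, type $t$'s payoff from contract $s$, divided by $M^t$, tends to $\rho^{n-s}$ for $s<t$, to $\rho^{n-t}e^{-\kappa}$ for $s=t$, and to $0$ for $s>t$. So he picks contract $t$ for large $M$, and the profit is $\lambda\kappa e^{-\kappa}\sum_t\rho^{n-t}$. Meanwhile $\mathrm{SPOT}/\lambda=\sup_p\sum_tpM^{-t}e^{-pM^{-t}}\to1/e$. Letting $n\to\infty$, then $\rho\uparrow e^{-\kappa}$, then $\kappa\downarrow0$ gives the ratio $e$. ∎

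### 5.3 Dynamic Auctions

Suppose several buyers have independent pairs $(t_i,\theta_i)$ and compete for one good of zero cost. Each reports his type and later his value, without seeing the other reports. A mechanism is admissible if, for each buyer, averaging over the others gives a mechanism in the sense of Section 2.

In a ***priority mechanism***, each buyer picks a contract from his own deterministic menu. Buyers then exercise their contracts in a fixed order. A contract is void, along with its fee, if the good is gone before its holder's turn.

**Proposition 3.** *(i) If each buyer has at most $n$ types ordered by FOSD, the optimal revenue is at most $1+\Gamma_{\rm fosd}(n)$ times the supremum of revenue over priority mechanisms. Under the hazard-rate order, the factor is at most $1+\sqrt{2n}$. (ii) If values have thin tails, the optimal revenue is at most $6$ times the supremum of revenue over sequences of spot prices.*

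*Proof.* At most one buyer is served, so for every $\gamma\ge0$ the optimal revenue is at most

$$\gamma+\sum_i\mathrm{OPT}_i(\gamma).\tag{3}$$

(i) Each $\mathrm{DET}_i(\gamma)$ is nonnegative, nonincreasing, and $1$-Lipschitz in $\gamma$. Hence some $\gamma$ solves $\gamma=\sum_i\mathrm{DET}_i(\gamma)$. At this $\gamma$, (3) is at most $\gamma$ times the stated factor.

Offer each buyer a menu that is arbitrarily close to optimal at cost $\gamma$. Whether his turn is reached is independent of his information and reports, so his incentives are unchanged. Let $\alpha$ be the probability that the good goes unsold. Each turn is reached with probability at least $\alpha$. Up to an arbitrarily small error, revenue is then at least

$$(1-\alpha)\gamma+\alpha\sum_i\mathrm{DET}_i(\gamma)=\gamma.$$

This is the threshold argument of Samuel-Cahn (1984).

(ii) Choose $\gamma=\sum_i\mathrm{SPOT}_i(\gamma)$. The same argument shows that spot prices earn $\gamma$. By Theorem 3 and (3) evaluated at $2\gamma$, the optimal revenue is at most $2\gamma+4\gamma$. ∎

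## 6 Conclusion

Without regularity, deterministic refund contracts can lose a factor of order $n/\log n$ under stochastic dominance and of order $\sqrt n$ under the hazard-rate or likelihood-ratio order, and no more. With zero cost, large losses require heavy tails in the buyer's residual uncertainty. We have not determined the leading constants in these two rates, or the best constant between $e$ and $4$ in Theorem 3.

## Appendix A: Omitted Proofs

### A.1 Proof of Lemma 1

Let $q_s([0,k])$ be the right limit of $x_s$ at $c+k$, and put the remaining mass at $\infty$. The surplus generated by type $s$ satisfies

$$\mathbb E_s[(\theta-c)x_s(\theta)]\le\mathbb E_s\big[(\theta-c)_+\,q_s([0,\theta-c])\big]=S_s(q_s),$$

which gives part 1.

Next, $\psi_s(\theta)=\psi_s(\min\{\theta,c\})+\int(\theta-c-k)_+\,q_s(dk)$. The first term is nondecreasing in $\theta$. By FOSD, for $t\ge s$,

$$U_t\ \ge\ \mathbb E_t[\psi_s]-\mathbb E_s[\psi_s]\ \ge\ u_t(q_s)-u_s(q_s).$$

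This is part 2 with $e_{st}:=\int[u_s(k)+kH_t(k)]\,q_s(dk)\ge0$.

Finally, every type $t\ge s$ accepts the option $(u_s(k),k)$, and no type yields a negative profit under it. So $\sum_{t\ge s}\mu_t[u_s(k)+kH_t(k)]\le\mathrm{ONE}$ for every $k$. Integrating against $q_s$ gives part 3. ∎

### A.2 Proof of Lemma 2

Split $[0,B)$ into consecutive intervals of lengths $b_1,\dots,b_r$. On the $i$-th interval, set $\sigma=\sigma_i$ and $\eta=\eta_i$. Set $\eta=1$ on $[B,\infty)$, and fix $h>0$.

If $y$ lies in interval $i$, every point of $[y,y+h]$ lies in an interval $j\ge i$ or in $[B,\infty)$. The hypotheses therefore give

$$\int_y^{y+h}\eta\ \ge\ h\sigma(y)-\sum_{j\ge i}b_j\varepsilon_{ij}\ \ge\ h\sigma(y)-T.$$

Integrate over $y\in[0,B)$. On the left, a point $z<B$ receives weight at most $h$, and a point $z\in[B,B+h]$ receives weight at most $B+h-z$. Since $\eta\ge0$,

$$h\int_0^B\eta+\frac{h^2}2\ \ge\ h\int_0^B\sigma-BT.$$

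Thus $\sum_ib_i(\sigma_i-\eta_i)\le BT/h+h/2$. Take $h=\sqrt{2BT}$. ∎

### A.3 Proofs of Lemmas 3 and 4

**Lemma 3.** Fix $s<t$. The claim is immediate if $k=0$ or $H_s(k)=0$. Otherwise $H_t(k)\ge H_s(k)>0$, and for $r\in\{s,t\}$,

$$\frac{S_r(k)}{H_r(k)}=k+\int_k^\infty\frac{H_r(z)}{H_r(k)}\,dz,\qquad\frac{W_r-S_r(k)}{H_r(k)}=\int_0^k\Big(\frac{H_r(z)}{H_r(k)}-1\Big)dz.$$

By the hazard-rate order, moving from $s$ to $t$ weakly raises the first expression and weakly lowers the second. Hence $(W_r-S_r(k))/S_r(k)$ weakly falls. ∎

**Lemma 4.** Offer the options $(a_r,k_r)$, where $a_0=0$ and $a_r=a_{r-1}+u_r(k_r)-u_r(k_{r-1})$. Option $0$ is the outside option. Type $t$ gains $\int_{k_r}^{k_{r-1}}(H_t-H_r)$ by moving from option $r-1$ to option $r$. This is nonnegative for $r\le t$ and nonpositive for $r>t$, so option $t$ is optimal for him. Since $a_{t-1}\ge0$, his profit contribution is

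$$a_t+k_tH_t(k_t)\ \ge\ S_t(k_t)-u_t(k_{t-1})\ \ge\ S_t(k_t)-S_t(k_{t-1}).$$

Multiply by $\mu_t$ and sum. ∎

### A.4 Proof of Lemma 5

As in Seidenberg's (1959) proof of the Erdős–Szekeres theorem, we record the best chain ending at each point:

$$F_t(y):=\sup\Big\{\sum_{r\le t}[\Phi_r(y_r)-\Phi_r(y_{r-1})]:\ \varnothing=y_0\le\dots\le y_t=y\Big\}.$$

Clearly $F_t(\varnothing)=0$. Repeating the last entry of a chain shows that $0\le F_s\le F_t\le D$ for $s\le t$. Raising the last entry shows that

$$F_t(y)-F_t(y')\ge\Phi_t(y)-\Phi_t(y')\ge0\quad\text{for }y'\le y.\tag{A.1}$$

For $z\in[0,D]$, define

$$g_t(z):=\inf_{y'\in X}\big[\Phi_t(y')+(z-F_t(y'))_+\big].$$

This function is nondecreasing and $1$-Lipschitz, with $g_t(0)=0$. It also satisfies $g_t(F_t(y))=\Phi_t(y)$. Indeed, $y'=y$ attains this value, no $y'>y$ does better because $\Phi_t$ is nondecreasing, and no $y'<y$ does better by (A.1).

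We now use the covering of Lipschitz functions due to Kolmogorov and Tikhomirov (1959). Let $\delta=D/N$, and label $t$ by the integers $\ell_j=\lfloor g_t(j\delta)/\delta\rfloor$ for $j=0,\dots,N$. Since $\ell_0=0$ and $\ell_{j+1}-\ell_j\in\{0,1\}$, there are at most $2^N$ labels.

Consider $z\in[j\delta,(j+1)\delta]$. If $\ell_{j+1}=\ell_j$, then $g_t(z)$ lies in $[\ell_j\delta,(\ell_j+1)\delta)$. If $\ell_{j+1}=\ell_j+1$, then the nonincreasing function $g_t(z)-(z-j\delta)$ lies in that interval. So $|g_s-g_t|\le\delta$ whenever $s$ and $t$ share a label. If also $s\le t$, then

$$\Phi_t(y)=g_t(F_t(y))\ge g_t(F_s(y))\ge g_s(F_s(y))-\delta=\Phi_s(y)-\delta.\qquad∎$$

### A.5 Upper Bounds in Theorems 1 and 2

If $W=0$, then $\mathrm{OPT}=0$ and there is nothing to prove. Otherwise $\mathrm{ONE}>0$ by (1). Fix a mechanism and apply Lemma 1.

**Theorem 1.** Let $D=\mathrm{DET}$ and $\Phi_t=\mu_tS_t$, and order the markups $[0,\infty]$ in reverse. By Lemma 4, Lemma 5 applies. Also $\Phi_t\le\mu_tW_t\le D$. Within a class $\mathcal C$, apply Lemma 2 with

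$$b_t=T=D,\qquad\sigma_s=\frac{\Phi_s(q_s)}D-\frac1N,\qquad\eta_t=\frac{\mu_tU_t}D,\qquad\varepsilon_{st}=\frac{\mu_te_{st}}D.$$

Its hypotheses follow from Lemma 5 and parts 2 and 3 of Lemma 1. We obtain

$$\sum_{s\in\mathcal C}\mu_s[S_s(q_s)-U_s]\le D\Big(\frac{|\mathcal C|}N+\sqrt{2|\mathcal C|}\Big).$$

Sum over the at most $2^N$ classes and apply the Cauchy–Schwarz inequality. By part 1 of Lemma 1, the profit is at most $D\big(n/N+\sqrt{2^{N+1}n}\big)$. ∎

**Theorem 2.** Types with $W_t=0$ yield no positive profit. For the remaining types, apply Lemma 2 with

$$b_t=\mu_tW_t,\qquad T=\mathrm{ONE},\qquad\sigma_s=\frac{S_s(q_s)}{W_s},\qquad\eta_t=\frac{U_t}{W_t},\qquad\varepsilon_{st}=\frac{e_{st}}{W_t}.$$

Its hypotheses follow from Lemmas 1 and 3, and its conclusion gives (2). Combining (2) with (1) gives $\mathrm{OPT}\le\sqrt{2n}\cdot\mathrm{ONE}$. ∎

### A.6 Lower Bounds

Both constructions have $c=0$ and values in $\{0,M,M^2,\dots,M^I\}$. We let $M\to\infty$ with all other parameters fixed. In both, $W_{t+1}/W_t\to\infty$ and the ***surplus shares***

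$$\omega_t(i):=\lim_{M\to\infty}M^i\,\mathbb P_t(\theta=M^i)/W_t$$

exist. Consequently,

$$\frac{u_t(M^j)}{W_t}\to\sum_{i>j}\omega_t(i),\qquad\frac{M^jH_t(M^j)}{W_t}\to\omega_t(j).\tag{A.2}$$

The prior is $\mu_t=\lambda/W_t$, where $\lambda$ is a normalizing constant. Set $\omega_t(I+1):=0$.

**Lemma 6.** *In such a family of instances,*

$$\limsup_{M\to\infty}\frac{\mathrm{DET}}\lambda\ \le\ \max_{I+1=i_0\ge i_1\ge\dots\ge i_n\ge1}\ \sum_{t=1}^n\ \sum_{i=i_t}^{i_{t-1}}\omega_t(i).$$

*Proof.* Given a deterministic mechanism, let $i_t$ be the least $i\in\{1,\dots,I\}$ such that $x_s(M^i)=1$ for some $s\le t$. Set $i_t=I+1$ if there is none. Type $t$ generates surplus at most $W_t\big(\sum_{i\ge i_t}\omega_t(i)+o(1)\big)$.

If $j:=i_{t-1}\le I$, then $x_s(M^j)=1$ for some $s<t$. Since $0\le U_s\le\psi_s(0)+W_s$, we have $\psi_s(\theta)\ge(\theta-M^j)_+-W_s$. By (A.2) and $W_s/W_t\to0$,

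$$U_t\ge W_t\Big(\sum_{i>i_{t-1}}\omega_t(i)-o(1)\Big).$$

This also holds trivially if $i_{t-1}=I+1$. The error terms do not depend on the mechanism. Subtract rent from surplus, multiply by $\mu_t$, and sum. ∎

**The FOSD instance.** Let $d=\lfloor64\ln n\rfloor+1$. There are words $w^1,\dots,w^n\in\{0,1\}^d$ such that

$$\#\{\ell:w^t_\ell=1,\ w^s_\ell=0\}>d/8\quad\text{for all }s\ne t.\tag{A.3}$$

Indeed, for independent uniform words, Hoeffding's inequality shows that a given ordered pair fails with probability at most $e^{-d/32}<n^{-2}$.

Let $I=2dn+1$, and cut $\{1,\dots,2dn\}$ into $2d$ consecutive segments of length $n$. Type $t$ *occupies* the segments numbered $2\ell-1+w^t_\ell$ for $\ell=1,\dots,d$. With $\pi_t=M^{(I+1)(t-n)}$, set

$$\mathbb P_t(\theta=M^i)=\pi_tM^{-i}\ \text{ for occupied }i,\qquad\mathbb P_t(\theta=M^I)=\pi_tM^{-I-1},$$

and put the remaining mass at $0$. For $M\ge2$, we have $\mathbb P_t(\theta>0)\le\pi_t\le1$ and $\mathbb P_{t+1}(\theta=M^I)=\pi_t$, so FOSD holds. Moreover $W_t\sim dn\pi_t$, and $\omega_t$ equals $1/(dn)$ on occupied indices and $0$ elsewhere.

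In Lemma 6, the half-open ranges $[i_t,i_{t-1})$ are disjoint, so together they contribute at most $2dn/(dn)=2$. The $n$ right endpoints contribute at most $1$. Hence $\limsup\mathrm{DET}/\lambda\le3$.

Now let contract $s$ charge the fee $W_s/(8d)$, draw $\ell$ uniformly from $\{1,\dots,d\}$, and offer the good at price $M^{(2\ell-w^s_\ell)n}$. By (A.2), its value to type $t$ before the fee, divided by $W_t$, tends to

$$V_{ts}=\frac1{d^2}\sum_{\ell=1}^d\big(d-\ell+w^s_\ell w^t_\ell\big).$$

After the fee, the normalized payoff tends to $V_{ts}$ for $s<t$, to $V_{tt}-1/(8d)$ for $s=t$, and to $-\infty$ for $s>t$. By (A.3), $V_{tt}-1/(8d)>V_{ts}\ge0$ for all $s\ne t$.

For large $M$, each type therefore strictly prefers his own contract to every other contract and to the outside option. The fees alone yield $n\lambda/(8d)$. Thus $\Gamma_{\rm fosd}(n)\ge n/(24d)$, which completes the proof of Theorem 1. ∎

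**The likelihood-ratio instance.** Take $J$ consecutive groups of $R$ types, so that $n=JR$. Let $L\ge2$, $I=JL$, and $f_j=(j-1)L+1$. For type $t$ in group $j$ and $M>I$, set

$$\mathbb P_t(\theta=M^i)=M^{t-n-1-(i-f_j)_+}\quad\text{for }1\le i\le jL,$$

and put the remaining mass at $0$. Then $W_t\sim LM^{t-n-1+f_j}$, and $\omega_t$ is uniform on $\{f_j,\dots,jL\}$.

Consider types $s<t$ in groups $j\le j'$. The likelihood ratio of $t$ to $s$ is below $1$ at the value $0$. At $M^i$ with $1\le i\le jL$, it equals $M^{t-s+(i-f_j)_+-(i-f_{j'})_+}$, which exceeds $1$ and is nondecreasing in $i$. Type $s$ has no mass at higher values. So the likelihood-ratio order holds.

Fix $0<\rho<1-1/L$. Contract $j$ has no fee and offers the price $M^{f_j}$ with probability $\rho^{J-j}$. For a type in group $j$, the normalized payoff from contract $j'$ tends to $\rho^{J-j'}$ for $j'<j$, to $\rho^{J-j}(1-1/L)$ for $j'=j$, and to $0$ for $j'>j$. For large $M$, he strictly prefers contract $j$. Let him buy whenever the price is offered and does not exceed his value. By (A.2), the profit divided by $\lambda$ tends to

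$$\frac RL\sum_{j=1}^J\rho^{J-j}.\tag{A.4}$$

*Completion of Theorem 2.* The lower bound is trivial for $n<4$. Otherwise take $J=R=L=\lfloor\sqrt n\rfloor$. As $\rho\uparrow1-1/L$, (A.4) tends to $L\big(1-(1-1/L)^L\big)\ge(1-e^{-1})L$.

In Lemma 6, consider the first type $t$ whose term is positive, and let $j$ be his group. Then $i_t\le jL$, so all terms from later groups vanish. Within group $j$, the half-open ranges contribute at most $1$ and the right endpoints at most $R/L=1$. Hence $\limsup\mathrm{DET}/\lambda\le2$.

This proves the bound with $L^2$ types. To reach exactly $n$ types, split one type into identical copies. Doing so changes neither $\mathrm{OPT}$ nor $\mathrm{DET}$, because all copies can be given the most profitable of their contracts. ∎

*Completion of Proposition 2(i).* Take $R=1$ and $J=n$. The menu satisfies ex post participation. By (A.2), $\mathrm{SPOT}/\lambda\to\max_i\sum_t\omega_t(i)=1/L$. By (A.4), the limiting ratio is at least $\sum_j\rho^{n-j}$, which tends to $n$ as $\rho\uparrow1-1/L$ and $L\to\infty$. ∎

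**Smooth densities.** In either instance, fix a large $M$ and replace $\theta$ by $|\theta+\epsilon\xi|$, where $\xi$ is an independent standard normal. The densities are then smooth and positive on $[0,\infty)$. The density of the new value $z$ given $\theta$ is proportional to $e^{-(z^2+\theta^2)/(2\epsilon^2)}\cosh(z\theta/\epsilon^2)$. This kernel is log-supermodular, so it preserves both FOSD and the likelihood-ratio order.

Our menus have strict ex ante incentives. After an arbitrarily small cut in each price, they remain incentive compatible for small $\epsilon$ and lose arbitrarily little profit.

It remains to check that $\limsup_{\epsilon\to0}\mathrm{DET}^\epsilon\le\mathrm{DET}$. Deterministic mechanisms with nonnegative profit are menus $(a_t^\epsilon,k_t^\epsilon)$ with uniformly bounded fees and prices in $[0,\infty]$. Pass to a convergent subsequence. The functions $u_t^\epsilon$ converge uniformly, so the limit menu is feasible in the original instance. Weak convergence and uniform integrability give $\limsup k_t^\epsilon H_t^\epsilon(k_t^\epsilon)\le k_tH_t(k_t)$. The limit menu thus earns at least the limiting profit. ∎

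### A.7 Proof of Theorem 3

Fix a mechanism and let $\psi:=\max\{0,\psi_1,\dots,\psi_n\}$. This function is convex, nondecreasing, and $1$-Lipschitz. Hence

$$\psi(\theta)=\psi(0)+\int(\theta-z)_+\,q(dz)$$

for a measure $q$ on $[0,\infty)$ of mass at most one, and $\psi(0)\ge0$. Incentive compatibility, participation, and Jensen's inequality give $U_t\ge\psi(m_t)$.

The second-stage constraint for the value $(2\theta-c)_+$ gives

$$p_t(\theta)-cx_t(\theta)=\big[(2\theta-c)x_t(\theta)-p_t(\theta)\big]-2\psi_t(\theta)\ \le\ \psi\big((2\theta-c)_+\big)-2\psi_t(\theta).$$

Write $\hat z=(z+c)/2$ and take expectations. The profit from type $t$ is at most

$$-\psi(0)+2\int\Big(\mathbb E_t[(\theta-\hat z)_+]-(m_t-z)_+\Big)\,q(dz).$$

Let $\beta=\mathbb P_t(\theta\ge\hat z)$. By thin tails, the integrand is at most

$$m_t\beta-(m_t-z)\beta=z\beta=2(\hat z-c/2)\beta.$$

Averaging over types bounds the profit by

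$$4\int(\hat z-c/2)\sum_t\mu_t\,\mathbb P_t(\theta\ge\hat z)\,q(dz)\ \le\ 4\,\mathrm{SPOT}(c/2).\qquad∎$$
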